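\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{ques}{Question}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\ee}{\varepsilon}
\newcommand{\DP}{\mathfrak{DP}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sspan}{\operatorname{span}}

\begin{document}

\title[Factoring through spaces with the Dunford--Pettis property]
{On operators factoring through spaces with the Dunford--Pettis property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every operator in the Dunford--Pettis ideal, and in particular every completely continuous operator, factors through a Banach space with the Dunford--Pettis property. This settles a problem recorded by J. Diestel, H. Jarchow and A. Pietsch.

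We also construct a Grothendieck operator which is not a product of two Grothendieck operators. It factors through no Grothendieck space, which answers a question of M. Gonz\'alez and T. Kania.
\end{abstract}

\maketitle

\section{Introduction}

An operator $T:X\to Y$ between Banach spaces belongs to the \emph{Dunford--Pettis ideal} $\DP$ if
$$\lim_{n\to\infty} y_n^*(Tx_n)=0$$
whenever $(x_n)$ is weakly null in $X$ and $(y_n^*)$ is weakly null in $Y^*$. Such operators are also called weak Dunford--Pettis operators. A space has the \emph{Dunford--Pettis property} if its identity is in $\DP$. Equivalently, every weakly compact operator defined on it is \emph{completely continuous}, that is, takes weakly null sequences to norm null ones. The spaces $L_1(\mu)$ and $C(K)$ have this property; see A. Grothendieck \cite{Gr} and the survey \cite{Di}. The ideal $\DP$ contains every operator that factors through a space with the Dunford--Pettis property. It also contains every $T$ such that $T$ or $T^*$ is completely continuous.

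An operator ideal has the \emph{factorization property} if each of its members factors through a space whose identity lies in the ideal. W.J. Davis, T. Figiel, W.B. Johnson and A. Pe{\l}czy\'nski \cite{DFJP} proved that the weakly compact operators have this property. S. Heinrich \cite{He} extended their interpolation method to a class of injective and surjective ideals, which includes the Rosenthal, Banach--Saks and Asplund operators. On the other hand, the examples of N. Ghoussoub and W.B. Johnson \cite{GJ} show that the property fails for the Radon--Nikod\'ym operators, the operators preserving no copy of $c_0$, and the completely continuous operators. The ideal $\DP$ is neither injective nor surjective, so Heinrich's theorem does not apply to it.

Whether $\DP$ has the factorization property was left open in the survey of J. Diestel, H. Jarchow and A. Pietsch \cite{DJP}. The question is stated again by K. Beanland and R.M. Causey \cite[Section 2.2]{BC}. Our main theorem gives a positive answer. We write $\dens X$ for the density character of $X$.

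\begin{thm}\label{main}
For an operator $T:X\to Y$ the following are equivalent.
\begin{enumerate}
\item $T$ belongs to $\DP$.
\item $T$ factors through a Banach space with the Dunford--Pettis property.
\item There are a Banach space $Z$ with the Dunford--Pettis property which contains $X$ isometrically, and an operator $B:Z\to Y$ with $B|_X=T$ and $\|B\|=\|T\|$.
\end{enumerate}
The space in $(3)$ can be chosen so that $\dens Z=\dens X$ and $Z/X$ is isometric to an $\ell_1$-sum of finite dimensional spaces.
\end{thm}

The closest earlier result is due to J. Bourgain and G. Pisier \cite{BP}. They embed any separable space in an $\mathcal L_\infty$-space in such a way that the quotient has the Schur property, and J. Lopez-Abad \cite{LA} removed the separability assumption. These superspaces have the Dunford--Pettis property, but operators in $\DP$ need not extend to them. For instance, an embedding of $\ell_2$ into $L_1$ factors through no $\mathcal L_\infty$-space.

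The proof has two steps. First we enlarge the range of $T$ by a $C(K)$ space. This reduces the problem to the case where $T$ is the inclusion of a subspace $X$ in a space $V$. Then we replace $V$ by a space $Z$ which lies over $V$ and still contains $X$. In $Z$, each member of an exhausting family of finite dimensional subspaces of $V/X$ receives its own coordinate in an $\ell_1$-sum. The $\ell_1$-sum forces the weakly null sequences of $Z$ to approach $X$. At the same time, a dense set of vectors of $V$ have many liftings to $Z$, and a limit along these liftings turns weakly null sequences of $Z^*$ into weakly null sequences of $V^*$ without changing their values on $X$.

The tools in the second step are known. The $\ell_1$-sum of finite dimensional subspaces and the limit along it come from W.B. Johnson \cite{Jo}. The same device underlies C. Stegall's example \cite{St} of a space with the Dunford--Pettis property whose dual fails it. The space $Z$ is a pull-back, a construction which J.M.F. Castillo and M. Gonz\'alez \cite{CG1,CG2} used to show that the Dunford--Pettis property is not a three-space property.

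Section 2 contains the reduction to inclusions. In Section 3 we define the space $Z$ and the operator from $Z^*$ to $V^*$. In Section 4 we prove Theorem \ref{main}, derive two corollaries, and show that three natural improvements of the theorem are false.

The last section treats the same problem for a different ideal, and there the answer is negative. M. Gonz\'alez and T. Kania \cite[Problem 31]{GK} asked whether every Grothendieck operator factors through a Grothendieck space. We apply the construction of Section 3 to $c_0\subset\ell_\infty$ and obtain a Grothendieck operator which is not even a product of two Grothendieck operators.

\section{Inclusions belonging to $\DP$}

All spaces are real, subspaces are closed unless we say otherwise, and operators are bounded and linear. The closed unit ball of $X$ is denoted by $B_X$.

\begin{defn}
Let $X$ be a subspace of a Banach space $V$. We call $(V,X)$ a \emph{Dunford--Pettis pair} if the inclusion of $X$ in $V$ belongs to $\DP$. Thus $g_n(x_n)\to0$ for all weakly null sequences $(x_n)$ in $X$ and $(g_n)$ in $V^*$.
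\end{defn}

Every operator in $\DP$ factors through an inclusion of this kind.

\begin{prop}\label{graph}
Let $T:X\to Y$ belong to $\DP$, with $\|T\|\le1$. Then there are a Banach space $V$, an isometric embedding $J:X\to V$ and an operator $R:V\to Y$ such that $\|R\|\le 1$, $RJ=T$ and $(V,JX)$ is a Dunford--Pettis pair.
\end{prop}

\begin{proof}
Let $K$ be $B_{X^*}$ with the weak$^*$ topology, and let $x\mapsto\hat x$ be the canonical isometry of $X$ into $C(K)$. Put
$$V=Y\oplus_\infty C(K),\qquad Jx=(Tx,\hat x),\qquad R(y,h)=y.$$
Then $J$ is isometric, $\|R\|\le1$ and $RJ=T$. Let $(x_n)$ be weakly null in $X$ and let $g_n=(y_n^*,\mu_n)$ be weakly null in $V^*=Y^*\oplus_1C(K)^*$. Both $(y_n^*)$ and $(\mu_n)$ are weakly null, and
$$g_n(Jx_n)=y_n^*(Tx_n)+\mu_n(\hat x_n).$$
The first term tends to zero because $T\in\DP$. The second does so because $C(K)$ has the Dunford--Pettis property.
\end{proof}

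To control the density character we use a theorem of S. Heinrich and P. Mankiewicz \cite{HM}. A short proof was given by B. Sims and D. Yost \cite{SY}.

\begin{thm}\label{hb}
Let $X$ be an infinite dimensional subspace of a Banach space $V$. Then there are a subspace $V_0$ with $X\subset V_0\subset V$ and $\dens V_0=\dens X$, and an operator $E:V_0^*\to V^*$, such that $Eg$ is a norm preserving extension of $g$ for every $g\in V_0^*$.
\end{thm}

\begin{prop}\label{density}
Let $(V,X)$ be a Dunford--Pettis pair with $X$ infinite dimensional. Then there is a subspace $V_0$ with $X\subset V_0\subset V$ and $\dens V_0=\dens X$ such that $(V_0,X)$ is a Dunford--Pettis pair.
\end{prop}

\begin{proof}
Take $V_0$ and $E$ from Theorem \ref{hb}. If $(x_n)$ is weakly null in $X$ and $(g_n)$ is weakly null in $V_0^*$, then $(Eg_n)$ is weakly null in $V^*$. Hence $g_n(x_n)=(Eg_n)(x_n)\to0$.
\end{proof}

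\section{The space $Z_\cG$ and its basic properties}

In this section $X$ is an arbitrary subspace of a Banach space $V$, and $q:V\to V/X$ is the quotient map.

\begin{defn}\label{space}
Let $\cG=(G_\gamma)_{\gamma\in\Gamma}$ be a family of subspaces of $V/X$. Put
$$S_\cG=\Big(\bigoplus_{\gamma\in\Gamma}G_\gamma\Big)_{\ell_1},$$
and let $i_\gamma:G_\gamma\to S_\cG$ be the embedding onto the coordinate $\gamma$. Define $\sigma:S_\cG\to V/X$ by $\sigma((s_\gamma)_\gamma)=\sum_\gamma s_\gamma$, and let
$$Z_\cG=\{(v,s)\in V\oplus_\infty S_\cG: qv=\sigma s\}.$$
The operators $j:X\to Z_\cG$, $Q:Z_\cG\to V$ and $\pi:Z_\cG\to S_\cG$ are given by
$$jx=(x,0),\qquad Q(v,s)=v,\qquad \pi(v,s)=s.$$
\end{defn}

We have $\|\sigma\|\le1$, so $Z_\cG$ is closed in $V\oplus_\infty S_\cG$.

\begin{prop}\label{basic}
The following hold.
\begin{enumerate}
\item The map $j$ is isometric, $\|Q\|\le1$, and $Qjx=x$ for $x\in X$.
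\item The map $\pi$ is onto and $\dist(z,jX)=\|\pi z\|$ for $z\in Z_\cG$. Hence $\pi$ induces an isometry of $Z_\cG/jX$ onto $S_\cG$.
\item For each $\gamma\in\Gamma$, the formula $L_\gamma v=(v,i_\gamma qv)$ defines a linear isometry from $q^{-1}(G_\gamma)$ into $Z_\cG$, and $L_\gamma x=jx$ for $x\in X$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) is immediate. The map $\pi$ is onto because $q$ is. If $z=(v,s)\in Z_\cG$, then $\|qv\|=\|\sigma s\|\le\|s\|$, and therefore
$$\dist(z,jX)=\inf_{x\in X}\max\{\|v-x\|,\|s\|\}=\max\{\|qv\|,\|s\|\}=\|s\|.$$
This proves (2). If $qv\in G_\gamma$, then $\sigma i_\gamma qv=qv$, so $L_\gamma v\in Z_\cG$. Its norm is $\max\{\|v\|,\|qv\|\}=\|v\|$. For $x\in X$ we have $qx=0$, so $L_\gamma x=(x,0)$.
\end{proof}

Theorem \ref{main} uses the following family.

\begin{defn}\label{family}
Fix a dense subset $D$ of $V/X$ of cardinality $\dens(V/X)$. Let $\Gamma$ be the set of finite subsets of $D$, and let $\cF=(F_\gamma)_{\gamma\in\Gamma}$, where $F_\gamma=\sspan\gamma$.
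\end{defn}

For this family the liftings $L_\gamma$ combine to give a single operator between the duals. The argument is that of \cite{Jo}, carried out relative to $X$.

\begin{prop}\label{dual}
There is an operator $\Lambda:Z_\cF^*\to V^*$ with $\|\Lambda\|\le1$ such that
\begin{equation}\label{values}
(\Lambda f)(x)=f(jx)\qquad\text{for all } f\in Z_\cF^* \text{ and } x\in X.
\end{equation}
\end{prop}

\begin{proof}
The sets $\{\gamma\in\Gamma:\gamma\supset\gamma_0\}$, for $\gamma_0\in\Gamma$, have the finite intersection property. Let $\cU$ be an ultrafilter on $\Gamma$ containing all of them. Put $V'=q^{-1}(\sspan D)$. This is a linear subspace of $V$, not necessarily closed, which contains $X$. It is dense in $V$ because $q$ is an open map.

For $v\in V'$, the set of those $\gamma$ with $qv\in F_\gamma$ belongs to $\cU$. For such $\gamma$ the vector $L_\gamma v$ is defined and has norm $\|v\|$. So for $f\in Z_\cF^*$ we may put
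$$(\Lambda f)(v)=\lim_{\gamma\to\cU}f(L_\gamma v),$$
and $|(\Lambda f)(v)|\le\|f\|\|v\|$. Given $v,w\in V'$, the set of those $\gamma$ for which $F_\gamma$ contains both $qv$ and $qw$ belongs to $\cU$. On this set $L_\gamma(av+bw)=aL_\gamma v+bL_\gamma w$ for all scalars $a,b$. Thus $\Lambda f$ is linear on $V'$, and it extends uniquely to an element of $V^*$ of norm at most $\|f\|$. The defining formula is also linear in $f$. Finally, (\ref{values}) holds because $L_\gamma x=jx$ for every $\gamma$ and every $x\in X$.
\end{proof}

\section{$Z_\cF$ has the Dunford--Pettis property}

We keep the notation of the previous section. Proposition \ref{dual} takes care of sequences of functionals, and the next lemma takes care of sequences of vectors.

\begin{lem}\label{near}
Let $(z_n)$ be weakly null in $Z_\cF$. Then there is a weakly null sequence $(x_n)$ in $X$ with $\|z_n-jx_n\|\to0$.
\end{lem}

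\begin{proof}
The space $S_\cF$ has the Schur property. Indeed, a weakly null sequence in $S_\cF$ is supported by countably many coordinates, and it tends to zero in norm in each of them since the $F_\gamma$ are finite dimensional. If it were not norm null, the gliding hump argument would give a subsequence equivalent to the basis of $\ell_1$, which is impossible.

It follows that $\|\pi z_n\|\to0$. By Proposition \ref{basic}(2) there are $x_n\in X$ with $\|z_n-jx_n\|\to0$. The sequence $(jx_n)$ is then weakly null in $Z_\cF$. Since $j$ is isometric, the Hahn--Banach theorem shows that $(x_n)$ is weakly null in $X$.
\end{proof}

\begin{prop}\label{dpp}
If $(V,X)$ is a Dunford--Pettis pair, then $Z_\cF$ has the Dunford--Pettis property.
\end{prop}

\begin{proof}
Let $(z_n)$ be weakly null in $Z_\cF$ and let $(f_n)$ be weakly null in $Z_\cF^*$. Choose $(x_n)$ by Lemma \ref{near}. From (\ref{values}) we get
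$$|f_n(z_n)|\le\|f_n\|\,\|z_n-jx_n\|+|(\Lambda f_n)(x_n)|.$$
The first term tends to zero because $(f_n)$ is bounded. As $\Lambda$ is bounded and linear, $(\Lambda f_n)$ is weakly null in $V^*$. Since $(V,X)$ is a Dunford--Pettis pair, the second term tends to zero as well.
\end{proof}

It remains to put the two steps together.

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (3) implies (2). Suppose that $T=BA$ is a factorization through a space with the Dunford--Pettis property. If $(x_n)$ and $(y_n^*)$ are weakly null, then so are $(Ax_n)$ and $(B^*y_n^*)$, and $y_n^*(Tx_n)=(B^*y_n^*)(Ax_n)\to0$. So (2) implies (1).

Assume (1). If $X$ is finite dimensional we take $Z=X$, so let $X$ be infinite dimensional. We may assume that $\|T\|=1$, or else that $T=0$ and $Y=\{0\}$. By Propositions \ref{graph} and \ref{density}, after identifying $X$ with $JX$, there are a Dunford--Pettis pair $(V,X)$ with $\dens V=\dens X$ and an operator $R:V\to Y$ with $\|R\|\le1$ and $R|_X=T$. Form $Z=Z_\cF$ for this pair and put $B=RQ$.

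By Proposition \ref{dpp}, $Z$ has the Dunford--Pettis property. By Proposition \ref{basic}, $j$ embeds $X$ isometrically in $Z$, and $Z/jX$ is isometric to the $\ell_1$-sum $S_\cF$. Moreover $Bj=T$ and $\|B\|\le1$, so $\|B\|=\|T\|$. Finally, the index set $\Gamma$ has cardinality at most $\dens X$. Hence $V\oplus_\infty S_\cF$, and with it $Z$, has density character at most $\dens X$. Equality holds because $Z$ contains $jX$.
\end{proof}

The description of $Z/X$ shows that $Z$ and $B$ inherit several properties of $X$ and $T$.

\begin{cor}\label{inherit}
Let $T\in\DP$, and let $Z$ and $B$ be as constructed above. If $T$ is completely continuous, then so is $B$. If $X$ has the Radon--Nikod\'ym property, is weakly sequentially complete, or contains no copy of $c_0$, then the same is true of $Z$.
\end{cor}

\begin{proof}
The first assertion follows from Lemma \ref{near}. Each property in the second assertion holds for $\ell_1$-sums of finite dimensional spaces, and each passes from $X$ and $Z/X$ to $Z$; see \cite{CG2}.
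\end{proof}

A weakly compact operator on a space with the Dunford--Pettis property is completely continuous. Up to restriction, this is the only source of operators having both properties.

\begin{cor}\label{converse}
An operator $T:X\to Y$ is weakly compact and completely continuous if and only if it extends to a weakly compact operator from some superspace of $X$ with the Dunford--Pettis property into $Y$.
\end{cor}

\begin{proof}
Only the forward implication needs proof. Let $\|\cdot\|_n$ be the gauge of $2^nT(B_X)+2^{-n}B_Y$. By \cite{DFJP}, the space
$$\Delta=\Big\{y\in Y:\|y\|_\Delta=\Big(\sum_{n=1}^\infty\|y\|_n^2\Big)^{1/2}<\infty\Big\}$$
is reflexive, and its inclusion $\iota$ in $Y$ is bounded. For $x\in X$ we have
$$\|Tx\|_n\le\min\{2^{-n}\|x\|,\ 2^n\|Tx\|\}.$$
Hence $T=\iota A$ for an operator $A:X\to\Delta$. If $(x_k)$ is weakly null, then it is bounded and $\|Tx_k\|\to0$, so $\|Ax_k\|_\Delta\to0$ by dominated convergence. Thus $A\in\DP$. Theorem \ref{main} extends $A$ to an operator $B:Z\to\Delta$, where $Z\supset X$ has the Dunford--Pettis property. Then $\iota B$ is a weakly compact extension of $T$.
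\end{proof}

The last proposition of this section marks the limits of Theorem \ref{main}. The space $\ell_1$ cannot be avoided even if $X$ is a Hilbert space. The density character of $X$ cannot be replaced by that of $Y$. And no single superspace of $X$ serves for all $T$.

\begin{prop}\label{sharp}
Let $T:\ell_2\to L_1$ be an isomorphic embedding, so that both $T$ and $T^*:L_\infty\to\ell_2$ belong to $\DP$. Let $Z$ have the Dunford--Pettis property.
\begin{enumerate}
\item If $T$ factors through $Z$, then $Z$ contains a complemented copy of $\ell_1$.
\item If $T^*$ factors through $Z$, then $Z$ is not separable.
\item If $Z$ contains $\ell_2$, then some compact operator on $\ell_2$ does not extend to an operator from $Z$ to $\ell_2$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $T=BA$ with $B:Z\to L_1$. If $B$ were weakly compact, then $T$ would be completely continuous, which it is not. By a theorem of Kadec and Pe{\l}czy\'nski \cite{KP}, there are therefore $z_n\in B_Z$ such that $(Bz_n)$ is equivalent to the basis of $\ell_1$ and spans a complemented subspace of $L_1$. The operator from $\ell_1$ to $Z$ sending $e_n$ to $z_n$ then has a left inverse.

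(2) Let $T^*=BA$ with $A:L_\infty\to Z$. If $Z$ is separable, then $A$ is weakly compact \cite{Gr}. The operator $B:Z\to\ell_2$ is weakly compact, hence completely continuous. So $T^*$ is compact, which is false since it is onto.

(3) Suppose that every compact operator extends. Restriction then maps the Banach space of those operators $Z\to\ell_2$ which are compact on $\ell_2$ onto the space of compact operators on $\ell_2$. By the open mapping theorem, the basis projections of $\ell_2$ have uniformly bounded extensions. A cluster point of these in the weak operator topology is a projection of $Z$ onto $\ell_2$. It is weakly compact and not completely continuous, a contradiction.
\end{proof}

\section{An operator not factoring through a Grothendieck space}

An operator $T:X\to Y$ is a \emph{Grothendieck operator} if $T^*$ takes weak$^*$ null sequences to weakly null sequences. These operators form an ideal, and a \emph{Grothendieck space} is a space whose identity belongs to it. In \cite[Problem 31]{GK} it is asked whether this ideal has the factorization property. A table in the earlier paper \cite{GG} lists the ideal as not factorizable, but we know of no proof of that entry. We prove the following stronger statement.

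\begin{thm}\label{groth}
There are a Banach space $Y$ and an isometric embedding $j:c_0\to Y$ with the following properties.
\begin{enumerate}
\item $j$ is a Grothendieck operator.
\item $j$ is not a product of two Grothendieck operators.
\item Every operator from a Grothendieck space into $Y$ is weakly compact.
\end{enumerate}
\end{thm}

We adjoin indicator functions to $c_0$ in order to destroy weak$^*$ null sequences, an idea familiar from R. Haydon's work \cite{Ha}. They come from almost disjoint families, as in the spaces of W.B. Johnson and J. Lindenstrauss \cite{JL}. Different families are placed on different coordinates of the $\ell_1$-sum in Definition \ref{space}.

Fix infinite sets $N_\alpha\subset\nn$, $\alpha<\omega_1$, any two of which have finite intersection. Let $\cH$ be the set of all sequences $H=(H_n)$ of pairwise disjoint nonempty finite subsets of $\nn$. Let $q:\ell_\infty\to\ell_\infty/c_0$ be the quotient map. For $H\in\cH$ and $\alpha<\omega_1$ put
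$$A_{H,\alpha}=\bigcup_{n\in N_\alpha}H_n,\qquad u_{H,\alpha}=q\big(1_{A_{H,\alpha}}\big),\qquad G_H=\overline{\sspan}\{u_{H,\alpha}:\alpha<\omega_1\}.$$
For fixed $H$, the sets $A_{H,\alpha}$ are infinite and have finite pairwise intersections. So $(u_{H,\alpha})_{\alpha<\omega_1}$ is isometrically equivalent to the unit vector basis of $c_0(\omega_1)$.

Apply Definition \ref{space} with $V=\ell_\infty$, $X=c_0$ and $\cG=(G_H)_{H\in\cH}$. We put $Y=Z_\cG$ and $S=S_\cG$, and use the operators $j$, $Q$, $\pi$ and $L_H$ from Section 3. The proof of the theorem rests on two lemmas. The counting argument in the first is the one in R. Whitley's proof \cite{Wh} that $c_0$ is not complemented in $\ell_\infty$.

\begin{lem}\label{phillips}
If $(f_n)$ is weak$^*$ null in $Y^*$, then $\|j^*f_n\|\to0$.
\end{lem}

\begin{proof}
Put $a_n=j^*f_n\in\ell_1$. Then $a_n(k)\to0$ for each $k$. Suppose that $\|a_n\|$ does not tend to zero. After passing to a subsequence, we find $\delta>0$ and pairwise disjoint finite sets $E_n$ such that
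$$\|a_n\|\ge5\delta\qquad\text{and}\qquad\sum_{k\notin E_n}|a_n(k)|\le\delta.$$
Choose $H_n\subset E_n$, on which $a_n$ has constant sign, with $|\sum_{k\in H_n}a_n(k)|\ge2\delta$. Then $H=(H_n)$ belongs to $\cH$.

The bounded functional
$$(v,s)\mapsto f_n(v,s)-\sum_ka_n(k)v(k)$$
on $Y$ vanishes on $j(c_0)$. By Proposition \ref{basic}(2) it equals $h_n\circ\pi$ for some $h_n\in S^*$. A functional on $c_0(\omega_1)$ has countable support, so for each $n$ the set of those $\alpha$ with $h_n(i_Hu_{H,\alpha})\ne0$ is countable. Hence there is an $\alpha<\omega_1$ such that $h_n(i_Hu_{H,\alpha})=0$ for all $n$.

Let $y=L_H(1_{A_{H,\alpha}})$. Since $\pi y=i_Hu_{H,\alpha}$, we have
$$f_n(y)=\sum_{k\in A_{H,\alpha}}a_n(k)\qquad\text{for all }n.$$
If $n\in N_\alpha$, then $A_{H,\alpha}\cap E_n=H_n$, and so $|f_n(y)|\ge2\delta-\delta=\delta$. As $N_\alpha$ is infinite, this contradicts $f_n(y)\to0$.
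\end{proof}

For $k\in\nn$ define $d_k\in Y^*$ by $d_k(v,s)=v(k)$. Let $p_H:S\to G_H$ be the coordinate projection.

\begin{lem}\label{countable}
Let $B:W\to Y$ be a Grothendieck operator.
\begin{enumerate}
\item The set $\cH_B=\{H\in\cH:p_H\pi B\ne0\}$ is countable.
\item Every infinite $M\subset\nn$ has an infinite subset $L$ such that $(B^*d_k)_{k\in L}$ is weak$^*$ convergent in $W^*$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Otherwise there are $\ee>0$ and distinct $H^1,H^2,\ldots\in\cH$ with $\|p_{H^n}\pi B\|>\ee$ for all $n$. Choose norm one functionals $g_n\in G_{H^n}^*$ with $\|g_n\circ p_{H^n}\pi B\|>\ee$. The formula $Us=(g_n(p_{H^n}s))_n$ defines an operator $U:S\to\ell_1$, and $C=U\pi B$ is a Grothendieck operator. The unit ball of $\ell_1^*$ is weak$^*$ sequentially compact, so $C^*$ is weakly compact by the Eberlein--\v{S}mulian theorem. Then $C$ is weakly compact, and hence compact by the Schur property of $\ell_1$. The coordinates of $\ell_1$ tend to zero uniformly on compact sets. This gives $\|g_n\circ p_{H^n}\pi B\|\to0$, a contradiction.

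(2) Say that an infinite set $L\subset\nn$ \emph{decides} $H\in\cH$ if, for every $\alpha$, one of the sets $L\cap A_{H,\alpha}$ and $L\setminus A_{H,\alpha}$ is finite. Every infinite set $L$ has an infinite subset which decides a given $H$. Indeed, either $L$ has finite intersection with every $A_{H,\alpha}$, or some $L\cap A_{H,\alpha}$ is infinite and this set decides $H$. If $L$ decides $H$, then so does every infinite $L'$ with $L'\setminus L$ finite. By (1) and a diagonal argument, there is an infinite $L\subset M$ which decides every $H\in\cH_B$.

Let $C_L$ be the space of those $v\in\ell_\infty$ for which $(v(k))_{k\in L}$ converges. It is closed and contains $c_0$, so $q(C_L)$ is closed and $q^{-1}(q(C_L))=C_L$. By the choice of $L$, the space $q(C_L)$ contains $G_H$ for every $H\in\cH_B$. For $w\in W$ we get
$$q(QBw)=\sigma(\pi Bw)=\sum_{H\in\cH_B}p_H\pi Bw\in q(C_L).$$
Thus $QBw\in C_L$. This says that $(B^*d_k)(w)$ converges along $L$.
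\end{proof}

\begin{proof}[Proof of Theorem \ref{groth}]
Part (1) follows from Lemma \ref{phillips}.

For (2), let $j=BA$, where $A:c_0\to W$ is an operator and $B:W\to Y$ is a Grothendieck operator. Take $L=\{l_1<l_2<\cdots\}$ from Lemma \ref{countable}(2). The functionals
$$\varphi_n=B^*(d_{l_{2n}}-d_{l_{2n-1}})$$
form a weak$^*$ null sequence in $W^*$. However, $A^*\varphi_n=e_{l_{2n}}-e_{l_{2n-1}}$ is not weakly null in $\ell_1$. So $A$ is not a Grothendieck operator.

For (3), let $W$ be a Grothendieck space and let $B:W\to Y$ be an operator. Then $B$ is a Grothendieck operator, and it suffices to show that $QB$ and $\pi B$ are weakly compact. By Lemma \ref{countable}(2), every subsequence of $(B^*d_k)$ has a weak$^*$ convergent, hence weakly convergent, subsequence. By Krein's theorem the operator from $\ell_1$ to $W^*$ sending $e_k$ to $B^*d_k$ is weakly compact. The restriction of its adjoint to $W$ is $QB$, so $QB$ is weakly compact. By Lemma \ref{countable}(1), $\pi B$ takes its values in a countable $\ell_1$-sum of copies of $c_0(\omega_1)$. This space is weakly compactly generated, and every operator from a Grothendieck space into a weakly compactly generated space is weakly compact \cite[Chapter 3]{GK}.
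\end{proof}

\begin{cor}
There is a Grothendieck operator which factors through no Grothendieck space.
\end{cor}

\begin{proof}
In a factorization through a Grothendieck space, both factors are Grothendieck operators. So the operator $j$ of Theorem \ref{groth} has no such factorization.
\end{proof}

We end by returning to the ideal $\DP$. In Proposition \ref{sharp}(1), the copy of $\ell_1$ in the intermediate space is lifted from the range space $L_1$. We do not know what happens when the range space offers no such copy.

\begin{ques}
Let $T:X\to Y$ belong to $\DP$, and suppose that neither $X$ nor $Y$ contains $\ell_1$. Does $T$ factor through a space with the Dunford--Pettis property which does not contain $\ell_1$?
\end{ques}

\end{document}
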